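\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{re}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title[A direct proof of stability for DP solitary waves]
{A direct proof of the orbital stability of smooth Degasperis-Procesi solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Degasperis-Procesi (DP) equation is an integrable shallow water model whose
solitary waves are smooth when linear dispersion is present. Li, Liu and Wu proved
that these waves are orbitally stable in $L^2\cap L^\infty$ under a sign condition
on the initial momentum. We give a short proof of their theorem that uses no
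linearization, spectral theory or modulation. The idea is to compare a profile $u$
with the solitary wave for which $(4-\partial_x^2)^{-1}u$ has the same maximum.
Under the sign condition, that wave minimizes the Lagrangian, as one sees by
expanding a cubic polynomial and completing a square.
\end{abstract}

\maketitle

\section{Introduction}

The DP equation \cite{DP},
\begin{equation}\label{DPm}
m_t+2ku_x+3mu_x+um_x=0,\qquad m\triangleq u-u_{xx},\quad x\in\R,\ t>0,
\end{equation}
is, like the Korteweg-de Vries and Camassa-Holm (CH) equations, both an integrable
system and a model of shallow water waves \cite{CL}. For questions of stability it
differs from the CH equation in one important respect. Its quadratic invariant
controls only the $L^2$ norm, and this norm does not control the cubic term in its
Hamiltonian.

The stability of solitary waves has been studied by two methods, according to the
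value of $k$.
\begin{itemize}
\item For $k=0$ the waves are peakons. Constantin and Strauss \cite{CS1} proved the
stability of CH peakons from an inequality between two invariants and $\max u$. Lin
and Liu \cite{LL} treated DP peakons by using $(4-\partial_x^2)^{-1}u$ in place of
$u$. Their proof was simplified in \cite{Ka} and extended in \cite{KM}.
\item For $k>0$ the waves are smooth, and the proofs have followed the spectral
method of Grillakis, Shatah and Strauss \cite{GSS}. See \cite{CS2} for the CH
equation and Li, Liu and Wu \cite{LLW1,LLW2} for the DP equation. Lafortune and
Pelinovsky \cite{LP} gave another spectral proof, based on different invariants,
for perturbations that are small in $H^3$; see also \cite{LoL}.
\end{itemize}
The purpose of this paper is to prove the theorem of \cite{LLW2} by an argument of
the first kind.

With $p(x)\triangleq\frac12e^{-|x|}$, the Cauchy problem for \eqref{DPm} reads
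\begin{equation}\label{DP}
u_t+\partial_x\Big(\frac12u^2+p*\big(\frac32u^2+2ku\big)\Big)=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
For each $c>2k>0$ there is a unique \emph{solitary wave} $\phi^c(x-ct)$ whose
profile is smooth, even, smaller than $c$, and strictly decreasing to $0$ on
$(0,\infty)$; see \cite[Theorem 1.1]{LLW1} or Remark \ref{r:exist} below.
Throughout the paper we write
\[
v\triangleq(4-\partial_x^2)^{-1}u=\tfrac14e^{-2|\cdot|}*u .
\]
The Hamiltonian, the quadratic invariant and the Lagrangian are
\[
H(u)\triangleq-\int_\R\Big(\frac16u^3+kuv\Big)dx,\qquad
S(u)\triangleq\frac12\int_\R u(u-3v)\,dx,\qquad Q_c\triangleq H+cS .
\]
The map $u\mapsto u-3v$ has symbol $(1+\xi^2)/(4+\xi^2)$. Hence $\sqrt S$ is a
Hilbert norm on $L^2(\R)$, and
\begin{equation}\label{SL2}
\tfrac18\|u\|_{L^2}^2\le S(u)\le\tfrac12\|u\|_{L^2}^2 .
\end{equation}

\begin{theorem}[Orbital stability \cite{LLW2}]\label{stability}
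Let $c>2k>0$. There is a constant $C=C(c,k)$, and for each $\e>0$ there is
$\delta>0$, with the following property. Suppose that
\begin{itemize}
\item (Regularity) $u_0\in H^s(\R)$ for some $s>3/2$, and
$w_0\triangleq u_0-(u_0)_{xx}+\frac{2k}3$ is a nonnegative Radon measure;
\item (Smallness) $\|u_0-\phi^c\|_{L^2}<\delta$.
\end{itemize}
Then \eqref{DP} has a global solution
$u\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$, and for every $t\ge0$ there
is $x_0\in\R$ such that
\[
\|u(t,\cdot)-\phi^c(\cdot-x_0)\|_{L^2}<\e,\qquad
\|u(t,\cdot)-\phi^c(\cdot-x_0)\|_{L^\infty}<C\e^{2/3}.
\]
\end{theorem}

The proof in \cite{LLW2} starts from the spectrum of the nonlocal Hessian of $Q_c$,
which is determined in \cite{LLW1} by a shooting argument. It then requires a
constrained eigenvalue problem, a decomposition of the solution near the orbit, a
reduction to the case $S(u)=S(\phi^c)$, and a continuity argument in time. None of
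these steps appears here. We use instead three observations.
\begin{itemize}
\item Choose the speed $c$ so that $v$ and $(4-\partial_x^2)^{-1}\phi^c$ have the
same maximum. The sign condition then forces $u<c$ everywhere, whether or not $u$
is close to a solitary wave.
\item For this speed, $Q_c(u)-Q_c(\phi^c)$ dominates the squared $L^2$ norm of the
error with which $v$ solves the second-order ODE of the solitary wave
(Proposition \ref{key}).
\item The function $c\mapsto Q_c(\phi^c)$ is strictly convex, because its
derivative is the integral of a product of three increasing factors.
\end{itemize}
The two invariants therefore control both the speed and the error, and Gronwall's
inequality in $x$ finishes the proof. The only result on the evolution that we
quote is the standard local theory of \eqref{DP}.

Several ingredients are borrowed. Centering at the maximum of $v$ is due to Lin and
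Liu, and the bound $u\le6v$ for $k=0$ is contained in their positivity lemmas
\cite[Section 2]{LL}. The lower bound \eqref{bogo} is the classical device of
Bogomolny \cite{Bo} and Modica and Mortola \cite{MM}. It was recently used in
\cite{Cusp} to extend the Constantin-Strauss inequality to the CH equation with
dispersion and to prove the stability of cuspons. Letting the speed depend on $u$
and then using convexity goes back to Shatah \cite{Sh}; a comparison wave depending
on $u$ is also used for periodic DP peakons in \cite{LLWY}. Global existence is
proved by the usual argument along characteristics \cite{LY,LLW2}, and the
$L^\infty$ estimate with exponent $2/3$ comes from \cite{KM,LLW2}. What is new, to
our knowledge, is Proposition \ref{key} and the resulting proof.

\begin{re}
The argument also shows that $\phi^c$ is a global constrained minimizer of $H$
under the sign condition (Remark \ref{r:min}). Like the statement in \cite{LLW2},
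it does not specify how $\delta$ depends on $\e$.
\end{re}

Section \ref{s:2} contains the pointwise estimates and global existence, and
Section \ref{s:3} contains the proof of Theorem \ref{stability}. The substitution
$u(t,x)=\kappa\tilde u(\kappa t,x)$ with $\kappa=2k/3$ replaces $(k,c,w_0)$ by
$(3/2,c/\kappa,w_0/\kappa)$. \emph{From now on we therefore take $k=3/2$.} The
solitary waves then have speeds $c>3$, and the sign condition concerns
$w\triangleq u-u_{xx}+1$.

\section{Well-posedness and pointwise estimates}\label{s:2}

We recall the local theory. It is due to Yin \cite{Y} for $k=0$, and is given by
Escher and Yin \cite{EY} for a family of equations with linear dispersion that
includes \eqref{DP}.

\begin{prop}[Local well-posedness \cite{Y,EY}]\label{local}
For $u_0\in H^s(\R)$ with $s>3/2$, problem \eqref{DP} has a unique maximal solution
$u\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$. For each $t<T$, $u(t)$ depends
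continuously on $u_0$ in $H^s$. If $u$ and $u_x$ are bounded on $[0,T)\times\R$,
then $T=\infty$.
\end{prop}

These solutions conserve $H$ and $S$. Indeed, \eqref{DP} says that $u_t=JF$, where
$F=\frac{\delta H}{\delta u}=-\frac12u^2-3v\in H^1$ and
$J=\partial_x(4-\partial_x^2)(1-\partial_x^2)^{-1}$ is skew-symmetric. Thus
\[
\frac{dH}{dt}=(F,JF)=0,\qquad
\frac{dS}{dt}=(u,F_x)=-\int_\R\Big(\frac13u^3+6v^2-\frac32v_x^2\Big)_xdx=0 .
\]
In particular, $\|u(t)\|_{L^2}\le2\|u_0\|_{L^2}$ by \eqref{SL2}.

The sign condition serves only to keep the solution in the set
\[
\Y\triangleq\{u\in H^1(\R)\cap C^1(\R)\mid |u_x|\le u+1\text{ on }\R\}.
\]

\begin{lemma}[Pointwise estimates]\label{point}
Every $u\in\Y$ satisfies
\begin{equation}\label{6v}
u\le6v+\tfrac12,
\end{equation}
and both $|u|$ and $|u_x|$ are at most $\frac32(1+\|u\|_{L^2})$.
\end{lemma}

\begin{proof}
Let $z=u+1\ge0$. Since $|z_x|\le z$, we have $z(y)\ge z(x)e^{-|x-y|}$ for all
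$x,y$. Therefore
\[
v(x)+\frac14=\frac14\int_\R e^{-2|x-y|}z(y)\,dy
\ge\frac{z(x)}4\int_\R e^{-3|y|}dy=\frac{z(x)}6,
\]
which is \eqref{6v}. The Cauchy-Schwarz inequality gives
$|v|\le\frac14\|u\|_{L^2}$. Hence $0\le z\le\frac32(1+\|u\|_{L^2})$, and the other
two bounds follow.
\end{proof}

\begin{prop}[Global existence]\label{global}
If $u_0\in H^s(\R)$ with $s>3/2$ and $w_0\ge0$, then $T=\infty$ and $u(t)\in\Y$ for
all $t\ge0$.
\end{prop}

\begin{proof}
It suffices to show that $u(t)\in\Y$ for $t<T$. Lemma \ref{point} and the $L^2$
bound then control $u$ and $u_x$, so that $T=\infty$.

Let first $s\ge4$. Then $w$ is $C^1$, and \eqref{DPm} reads $w_t+uw_x=-3u_xw$.
Along each characteristic $\dot q=u(t,q)$ this is a linear homogeneous ODE, so
$w\ge0$. Since $|p'|=p$ almost everywhere, we get $|u_x|=|p'*w|\le p*w=u+1$.

If $s<4$, convolve $u_0$ with nonnegative mollifiers. This preserves the condition
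$w_0\ge0$, so the corresponding solutions are global and stay in $\Y$. For $t<T$
they converge to $u(t)$ in $H^s\subset W^{1,\infty}$, whence $u(t)\in\Y$.
\end{proof}

\section{Orbital stability of the smooth solitons}\label{s:3}

We begin with some algebra. For $c\ge3$ put
\[
a\triangleq3(c+1),\qquad b\triangleq\sqrt{c+1}\ge2,\qquad
M_c\triangleq\frac16\Big(c-2-\frac2b\Big).
\]
The map $c\mapsto M_c$ is a continuous increasing bijection from $[3,\infty)$ onto
$[0,\infty)$. For $r<c^2/(2a)$ let
\[
U=U_c(r)\triangleq c-\sqrt{c^2-2ar}
\]
be the root of $cU-\frac12U^2=ar$ that lies below $c$. Since $c^2-2aM_c=(b+1)^2$,
\begin{equation}\label{gap}
c-U_c(r)\ge c-U_c(M_c)=b+1\ge3\qquad\text{for all }r\le M_c .
\end{equation}
The number $U$ is a critical point of the following cubic in $y$, and Taylor's
formula at $U$ gives
\begin{equation}\label{cubic}
\frac c2y^2-\frac16y^3-ary+2ar^2=W_c(r)+\frac{3c-2U-y}{6}\,(y-U)^2,
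\end{equation}
where $W_c(r)$ denotes the value of the cubic at $y=U$. As $U$ is critical,
$W_c'(r)=a(4r-U)$. Substituting $ar=cU-\frac12U^2$, we also find
\begin{equation}\label{W}
2aW_c(r)=U^2\Big((2c-U)^2+\frac{2a}3U-ac\Big)=U^2\big((c-1-U)^2-b^2\big).
\end{equation}
By \eqref{gap}, $W_c\ge0$ on the whole half-line $(-\infty,M_c]$.

\begin{lemma}[Profile]\label{profile}
Let $c>3$ and $\phi=\phi^c$. Then $\phi\in\Y$. The function
$\rho\triangleq(4-\partial_x^2)^{-1}\phi$ is even, decreases on $(0,\infty)$, and
satisfies
\[
\phi=U_c(\rho),\qquad \frac a2\rho_x^2=W_c(\rho),\qquad\rho(0)=M_c .
\]
\end{lemma}

\begin{proof}
Define $\rho$ for the moment by $a\rho=c\phi-\frac12\phi^2$. Since $\phi<c$, we
have $\phi=U_c(\rho)$, and $\rho$ is even and decreases on $(0,\infty)$.
Integrating \eqref{DP} once gives $a\rho=p*(\frac32\phi^2+3\phi)$. Hence $\rho$ and
$\rho_x$ vanish at infinity, and $a(\rho-\rho_{xx})=\frac32\phi^2+3\phi$. Adding
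$3a\rho=3c\phi-\frac32\phi^2$, we obtain $4\rho-\rho_{xx}=\phi$, so the two
definitions of $\rho$ agree.

The last equation is $a\rho_{xx}=W_c'(\rho)$, and it integrates to
$\frac a2\rho_x^2=W_c(\rho)$. By \eqref{W}, this means
\begin{equation}\label{first}
(c-\phi)^2\phi_x^2=\phi^2\big((c-1-\phi)^2-b^2\big).
\end{equation}
At $x=0$ we have $\phi_x=0$ and $0<\phi<c$. Thus $\phi(0)=c-1-b$, that is,
$\rho(0)=M_c$. For $x>0$ we may now define $\theta>0$ by $\phi=c-1-b\cosh\theta$,
and \eqref{first} becomes
\begin{equation}\label{theta}
\phi\,dx=(1+b\cosh\theta)\,d\theta .
\end{equation}
The range of $\theta$ is bounded, so $\phi\in L^1\cap L^\infty$. Finally,
\eqref{first} gives $|\phi_x|\le\phi$, and so $\phi\in\Y$.
\end{proof}

\begin{re}\label{r:exist}
The computation can be reversed to construct $\phi^c$. By \eqref{W}, $W_c$ is
positive between a double zero at $0$ and a simple zero at $M_c$. The solution of
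$a\rho_{xx}=W_c'(\rho)$ with $\rho(0)=M_c$ and $\rho_x(0)=0$ is therefore
homoclinic to $0$, and $\phi^c=U_c(\rho)$.
\end{re}

At the endpoint $c=3$ we set $\phi^c=0$. We then define
$R(c)\triangleq Q_c(\phi^c)$ for all $c\ge3$. The convexity of $R$ was first proved
in \cite{LLW1}. The proof below evaluates no integral and does not differentiate
$\phi^c$ with respect to $c$.

\begin{lemma}[Convexity]\label{convex}
The function $R$ is $C^1$ and strictly convex on $[3,\infty)$, and
$R'(c)=S(\phi^c)$.
\end{lemma}

\begin{proof}
From $a\rho=c\phi-\frac12\phi^2$ we get $R(c)=\frac1{12}\int_\R\phi^3dx$ and
$S(\phi)=\frac1{4b^2}\int_\R\phi^2(\phi+2)\,dx$. Write $\gamma=\cosh\theta$ and
$P=\max\{b^2-2-b\gamma,0\}$. By evenness and \eqref{theta},
\[
R(c)=\frac16\int_0^\infty P^2(1+b\gamma)\,d\theta,\qquad
S(\phi^c)=\frac12\int_0^\infty\frac Pb\,(b-\gamma)(1+b\gamma)\,d\theta .
\]
Both formulas hold for $c=3$ as well, since then $P=0$. The function $P^2$ is $C^1$
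in $(b,\theta)$, and
\begin{align*}
\partial_b\big[P^2(1+b\gamma)\big]+\partial_\theta\big[P^2\sinh\theta\big]
&=2P\big[(2b-\gamma)(1+b\gamma)+\gamma P-b(\gamma^2-1)\big]\\
&=6P(b-\gamma)(1+b\gamma).
\end{align*}
Integration in $\theta$ gives $dR/db=2bS(\phi^c)$. Since $c=b^2-1$, this says that
$R'(c)=S(\phi^c)$. Wherever $P>0$, the three factors $P/b=b-\frac2b-\gamma$,
$b-\gamma$ and $1+b\gamma$ are positive and strictly increasing in $b$. Hence $R'$
is strictly increasing.
\end{proof}

The next inequality takes the place of the coercivity of the Hessian. Note that it
has no smallness hypothesis. We first deduce the theorem from it, and prove it at
the end of the section.

\begin{prop}[Sharp lower bound for the Lagrangian]\label{key}
Let $u\in\Y$, and let $c\ge3$ be the unique speed with $M_c=\sup_\R v$. Then
\begin{equation}\label{e:key}
H(u)+cS(u)\ge R(c)+\|u-U_c(v)\|_{L^2}^2 .
\end{equation}
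\end{prop}

\begin{proof}[Proof of Theorem \ref{stability}]
Fix $c>3$, write $\phi=\phi^c$, and consider only $\delta\le1$. By Proposition
\ref{global}, the solutions in question are global and stay in $\Y$. By Lemma
\ref{point} and the $L^2$ bound, there is $\Lambda=\Lambda(c)$ such that
\begin{equation}\label{Lambda}
|u|,\ |u_x|,\ |\phi|,\ |\phi_x|\le\Lambda .
\end{equation}
For $h=u(t,\cdot)-\phi(\cdot-x_0)$ this gives
\[
\|h\|_{L^\infty}^3\le3\int_\R h^2|h_x|\,dx\le6\Lambda\|h\|_{L^2}^2,
\]
so only the $L^2$ estimate remains to be proved.

Suppose that it fails for some $\e>0$. Then there are admissible initial data
converging to $\phi$ in $L^2$ whose solutions, at certain times, take values
$u_n\in\Y$ at $L^2$ distance at least $\e$ from every translate of $\phi$. By
\eqref{Lambda} the data also converge in $L^3$. The conservation laws therefore
give
\[
H(u_n)\to H(\phi),\qquad S(u_n)\to S(\phi).
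\]
Let $v_n=(4-\partial_x^2)^{-1}u_n$, define $c_n\ge3$ by $M_{c_n}=\sup v_n$, and put
$g_n=u_n-U_{c_n}(v_n)$.

We claim that $c_n\to c$ and $\|g_n\|_{L^2}\to0$. By Proposition \ref{key}, the
convex functions $E_n(\lambda)\triangleq R(\lambda)-H(u_n)-\lambda S(u_n)$ on
$[3,\infty)$ satisfy
\begin{equation}\label{En}
E_n(c_n)\le-\|g_n\|_{L^2}^2\le0 .
\end{equation}
By Lemma \ref{convex}, they converge locally uniformly to
$R(\lambda)-R(c)-(\lambda-c)R'(c)$, which vanishes at $\lambda=c$ and is positive
elsewhere. Given $0<\eta<c-3$, we thus have $E_n(c\pm\eta)>\max\{0,E_n(c)\}$ for
large $n$. By convexity, $E_n>0$ outside $(c-\eta,c+\eta)$, so $|c_n-c|<\eta$.
Hence $c_n\to c$ and $E_n(c_n)\to0$, and \eqref{En} proves the claim.

For large $n$ we have $M_{c_n}>0$, so $v_n$ attains its supremum. After translating
$u_n$, we may assume that it does so at $x=0$. By Lemma \ref{profile}, the
difference $f_n\triangleq v_n-\rho$ solves
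\[
f_n''=4f_n-\big(U_{c_n}(v_n)-U_c(\rho)\big)-g_n,\qquad
f_n(0)=M_{c_n}-M_c,\quad f_n'(0)=0 .
\]
The square roots in $U_{c_n}(v_n)$ and $U_c(\rho)$ are at least $3$ by \eqref{gap},
so they differ by at most one sixth of the difference of their squares.
Consequently
\[
|f_n''|\le K\big(|f_n|+|c_n-c|\big)+|g_n|
\]
with $K$ independent of $n$. Gronwall's inequality for $|f_n|+|f_n'|$ yields, for
every $L>0$,
\[
\sup_{|x|\le L}|f_n|\le K_L\big(|M_{c_n}-M_c|+|c_n-c|+\|g_n\|_{L^2}\big)\to0 .
\]
Thus $u_n-\phi=4f_n-f_n''\to0$ in the sense of distributions. Being bounded in
$L^2$, the sequence $u_n$ converges weakly to $\phi$. Since $\sqrt S$ is an
equivalent Hilbert norm and $S(u_n)\to S(\phi)$, it converges strongly. This
contradicts the choice of $u_n$.
\end{proof}

It remains to establish the lower bound.

\begin{proof}[Proof of Proposition \ref{key}]
The speed $c$ exists because $v$ vanishes at infinity, so that $\sup v\ge0$. Since
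$\int uv\,dx=\int(4v^2+v_x^2)\,dx$, we can write
\begin{align*}
Q_c(u)&=\int_\R\Big(\frac c2u^2-\frac16u^3-\frac a2uv\Big)dx\\
&=\int_\R\Big(\frac a2v_x^2+\frac c2u^2-\frac16u^3-auv+2av^2\Big)dx .
\end{align*}
Applying \eqref{cubic} with $y=u(x)$ and $r=v(x)$, we obtain the identity
\begin{equation}\label{identity}
Q_c(u)=\int_\R\Big(\frac a2v_x^2+W_c(v)\Big)dx
+\int_\R\frac{2(c-U_c(v))+(c-u)}6\,\big(u-U_c(v)\big)^2dx .
\end{equation}
By \eqref{6v} we have $u\le6M_c+\frac12<c$, and by \eqref{gap} we have
$c-U_c(v)\ge3$. The weight in the second integral is therefore at least $1$.

As for the first integral, $W_c(v)\ge0$ because $v\le M_c$, and so
\begin{equation}\label{bogo}
\int_\R\Big(\frac a2v_x^2+W_c(v)\Big)dx\ge\int_\R\sqrt{2aW_c(v)}\,|v_x|\,dx
\ge2\int_0^{M_c}\sqrt{2aW_c(r)}\,dr .
\end{equation}
The last step is trivial if $M_c=0$. Otherwise it holds because $v$ passes from $0$
to $M_c$ and back to $0$.

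For $u=\phi^c$, Lemma \ref{profile} shows that both inequalities in \eqref{bogo}
are equalities and that the second integral in \eqref{identity} vanishes. Hence the
right side of \eqref{bogo} equals $R(c)$; for $c=3$ both are zero. This proves
\eqref{e:key}.
\end{proof}

\begin{re}\label{r:min}
Let $c>3$, let $u\in\Y$ satisfy $S(u)=S(\phi^c)$, and let $M_\lambda=\sup v$.
Proposition \ref{key} and Lemma \ref{convex} give
\[
H(u)\ge R(\lambda)-\lambda R'(c)\ge R(c)-cR'(c)=H(\phi^c).
\]
Equality forces $\lambda=c$ and $u=U_c(v)$, so that a translate of $v$ solves the
same initial value problem as $\rho$. Thus the translates of $\phi^c$ are exactly
the minimizers of $H$ on $\{u\in\Y\mid S(u)=S(\phi^c)\}$.
\end{re}

\end{document}
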